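\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\finsub}{\subset\!\subset}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title{Almost finiteness by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that free actions of countably infinite amenable groups on finite-dimensional compact metrizable spaces are almost finite. This contains the theorem of Naryshkin and Petrakos on groups with micro-supported actions, and was first obtained in full generality by Glasner and Liu. The main step is an elementary rounding lemma, which distributes the remainder of a quasitiling among its tiles without any use of comparison.
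\end{abstract}

\maketitle

\section{Introduction}

The crossed product of a free minimal action of a countably infinite amenable group on a compact metrizable space satisfies every hypothesis of the classification theorem for simple nuclear C$^*$-algebras, except possibly $\mathcal Z$-stability. Building on work of Matui \cite{Mat12}, Kerr \cite{Ker20} showed that this last hypothesis follows from a tiling property of the action called almost finiteness. The property can fail on infinite-dimensional spaces \cite{GioKer10}, and it was conjectured to hold for all free actions on finite-dimensional ones.

Kerr and Szab\'o \cite{KerSza20} reduced the conjecture to dimension zero. It was verified for groups of subexponential growth \cite{DowZha23,KerSza20}, for elementary amenable groups \cite{KerNar21}, and for amenable groups with an infinite normal subgroup that satisfies it \cite{Nar24}. Naryshkin and Petrakos \cite[Theorem A]{NarPet24} then reached many topological full groups and all amenable weakly branch groups by means of \emph{micro-supported} actions, those in which every non-empty open set supports a non-trivial group element. Recently Glasner and Liu \cite{GlaLiu26} proved the whole conjecture, and their method has been extended to groupoids in \cite{EleTim26,LiuMaWu26}.

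The purpose of this note is to give a simpler proof of the theorem of Naryshkin and Petrakos. The argument has no use for the micro-supported action, so it reproves the general statement as well.

\begin{theoremi}\label{thm:main}
Every free action of a countably infinite amenable group on a finite-dimensional compact metrizable space is almost finite. In particular, this is true for every countable amenable group with a faithful micro-supported action on a non-empty Hausdorff Baire space without isolated points.
\end{theoremi}

Both earlier proofs first establish dynamical comparison, and then invoke the characterization of almost finiteness by comparison and the small boundary property \cite[Theorem 6.1]{KerSza20}. In \cite{NarPet24}, comparison is transferred from suitable abelian subgroups, whose actions must already be known to be almost finite. In \cite{GlaLiu26}, clopen matchings and finite-order bisections are used to show that $3a\le 2b$ implies $a\le b$ in the type semigroup. A partial matching is then improved until repeated use of this implication can complete it.

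We bypass all of these steps and build the tiling directly. A greedy choice of F{\o}lner tiles covers most of the space. Averaging assigns the uncovered points \emph{fractionally} to the tiles, in such a way that each tile receives little mass. The whole difficulty is to round this assignment continuously, and Lemma~\ref{lem:round} does so. We cancel the cycles of the assignment inside every translate of one F{\o}lner set, root the resulting finite forests, and let the translates vote on the direction of each edge. At most two edges then leave any vertex, which makes the rounding immediate. The only theorem we quote is the reduction to dimension zero, which is also the final step in \cite{NarPet24} and in \cite{GlaLiu26}.

Several ingredients are borrowed. Rounding a fractional assignment after making its support sparse is a classical technique in the finite setting \cite{LST90}, and fractional matchings with acyclic support are used in the measurable setting in \cite{BKS21}. Lemma~\ref{lem:quasi} is a known form of the Ornstein--Weiss quasitiling theorem \cite{OrnWei87,DowHuc18}, which we prove for completeness. Completing a quasitiling by attaching the leftover points to tiles is the strategy of \cite{DHZ19,CJKMST18}. What we add is the observation that cycle cancellation followed by a vote rounds continuously over any amenable group. This takes the place of the three-to-two theorem of \cite{GlaLiu26}.

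Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:main} contains the two lemmas and the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

From now on $\Gamma$ is a countably infinite amenable group acting freely by homeomorphisms on a compact metrizable space $X$. We write $K\finsub\Gamma$ when $K$ is a non-empty finite subset of $\Gamma$.

\subsection{Amenability, castles, and almost finiteness}

Amenability provides a \emph{F{\o}lner sequence}, that is, sets $F_n\finsub\Gamma$ with $|gF_n\triangle F_n|/|F_n|\to0$ for all $g\in\Gamma$. As $\Gamma$ is infinite, $|F_n|\to\infty$. For $K\finsub\Gamma$ and a finite subset $T$ of $\Gamma$ or of $X$, put
\[
\partial_KT=\{x\in T: Kx\not\subseteq T\}.
\]
Since $|KT|\ge|T|$, we have
\begin{equation}\label{eq:boundary}
|KT\triangle T|\le 2|KT\setminus T|\le 2|K|\,|\partial_KT|.
\end{equation}

\begin{definition}
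A \emph{castle} is a finite family of \emph{towers} $(S_i,V_i)$, with \emph{shapes} $S_i\finsub\Gamma$ and open \emph{bases} $V_i\subseteq X$, all of whose \emph{levels} $sV_i$, $s\in S_i$, are pairwise disjoint. Its \emph{tiles} are the sets $S_iv$ with $v\in V_i$, and its \emph{remainder} is $X\setminus\bigsqcup_iS_iV_i$. The castle is \emph{clopen} if its bases are.
\end{definition}

\begin{definition}\label{def:af}
Equip $X$ with a compatible metric. The action is \emph{almost finite} if, given $K\finsub\Gamma$ and $\eps>0$, one can find a castle $(S_i,V_i)_i$ and sets $S_i'\subseteq S_i$ with $|S_i'|<\eps|S_i|$ such that
\begin{enumerate}
\item $|KS_i\triangle S_i|<\eps|S_i|$ for each $i$,
\item each level has diameter less than $\eps$,
\item the remainder is covered by finitely many open sets which have pairwise disjoint translates inside $\bigsqcup_iS_i'V_i$.
\end{enumerate}
\end{definition}

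The castle we construct will have empty remainder, so (iii) will hold trivially.

\begin{theorem}[{\cite[Theorem B, Corollary 7.7]{KerSza20}}]\label{thm:KS}
If all free actions of $\Gamma$ on zero-dimensional compact metrizable spaces are almost finite, then so are all its free actions on finite-dimensional compact metrizable spaces.
\end{theorem}

\subsection{Windows and colourings}\label{ssec:windows}

Given $W\finsub\Gamma$, we call the sets $Wy$, $y\in X$, \emph{windows}, and we always count them by their index $y$. The windows containing $x$ are those with $y\in W^{-1}x$. By freeness, for all $x\in X$ and $g\in\Gamma$,
\begin{equation}\label{eq:count}
|\{y:x\in Wy\}|=|W|,\qquad |\{y:x,gx\in Wy\}|=|W\cap g^{-1}W|.
\end{equation}

Suppose that $X$ is zero-dimensional. Every point has a clopen neighbourhood $U$ whose translates $sU$, $s\in W$, are pairwise disjoint. Taking a finite subcover and making it disjoint gives a clopen partition $X=U_1\sqcup\dots\sqcup U_m$ such that, for each $j$, the windows $Wy$ with $y\in U_j$ are pairwise disjoint. We call such a partition a \emph{$W$-colouring}.

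A locally constant function on a clopen set $Y\subseteq X$ takes finitely many values. Thus, if $y\mapsto Q_y\finsub\Gamma$ is locally constant on $Y$ and the sets $Q_yy$ are pairwise disjoint, then these sets are the tiles of a clopen castle, whose bases are the fibres of $y\mapsto Q_y$.

\section{Tilings from rounding and the main results}\label{sec:main}

Until the proof of Theorem~\ref{thm:main}, the space $X$ is zero-dimensional.

\begin{definition}\label{def:frac}
Let $A,B\subseteq X$ be disjoint clopen sets. A \emph{fractional map} from $A$ to $B$ is a function $p\colon X\times X\to[0,\infty)$, vanishing outside $A\times B$, such that
\begin{enumerate}
\item $\sum_b p(a,b)=1$ for every $a\in A$,
\item for some $L\finsub\Gamma$ we have $p(a,b)=0$ whenever $b\notin La$,
\item $x\mapsto p(x,gx)$ is locally constant for every $g\in\Gamma$.
\end{enumerate}
The \emph{load} of $b\in B$ is $\ell(b)=\sum_a p(a,b)$.
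\end{definition}

\begin{lemma}\label{lem:round}
Given a fractional map from $A$ to $B$ with loads $\ell$, there is a map $\varphi\colon A\to B$ of the form $\varphi(a)=g_aa$, with $a\mapsto g_a\in\Gamma$ locally constant, such that
\[
|\varphi^{-1}(b)|\le 2\ell(b)+2\qquad\text{for all }b\in B.
\]
\end{lemma}

\begin{proof}
Let $p$ and $L$ be as in Definition~\ref{def:frac}, and consider the bipartite graph on $X$ with an edge $\{a,b\}$ of weight $p(a,b)$ whenever $p(a,b)>0$. Choose $W\finsub\Gamma$ with $|W\cap g^{-1}W|>\frac23|W|$ for all $g\in L$. By \eqref{eq:count}, each vertex lies in exactly $|W|$ windows and each edge lies in more than $\frac23|W|$ windows.

\emph{Cancelling cycles.} Any cycle has even length, so we can alternately raise and lower the weights along it by a common amount until one of them reaches zero. This preserves the total weight at each vertex, removes an edge, and creates none. Repeating the operation finitely many times removes all cycles inside a given window.

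Take a $W$-colouring $U_1,\dots,U_m$. For $j=1,\dots,m$ in turn, remove all cycles inside the disjoint windows $Wy$, $y\in U_j$, making choices that depend only on the current matrix $(p(sy,ty))_{s,t\in W}$. This matrix is locally constant in $y$, so $p$ remains a fractional map, with the same $L$ and the same loads. Since edges are never created, at the end the graph induces a forest on every window.

\emph{Voting.} Fix an enumeration of $\Gamma$. In each window $Wy$, root every tree at its vertex $sy$ for which $s$ comes first. Write $x\to x'$ if $x'$ is the parent of $x$ in more than $\frac13|W|$ windows. A vertex has at most one parent in each of its $|W|$ windows, so
\begin{equation}\label{eq:out}
\text{for every $x$ there are at most two $x'$ with $x\to x'$.}
\end{equation}
In each window containing a given edge, one endpoint is the parent of the other. There are more than $\frac23|W|$ such windows, so
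\begin{equation}\label{eq:edge}
\text{every edge $\{a,b\}$ satisfies $a\to b$ or $b\to a$.}
\end{equation}

\emph{Rounding.} Call a neighbour $b$ of $a\in A$ \emph{admissible for $a$} if $b\to a$ or $p(a,b)\ge\frac12$. Every $a\in A$ has an admissible neighbour. Indeed, if no neighbour satisfies $b\to a$, then by \eqref{eq:edge} and \eqref{eq:out} there are at most two edges at $a$, and their weights sum to $1$. On the other hand, by \eqref{eq:out} a given $b$ is admissible for at most $2+2\ell(b)$ points.

Let $g_a$ be the first $g\in L$ such that $ga$ is admissible for $a$. It is determined by the values $p(sa,ta)$ for $s,t$ in a fixed finite subset of $\Gamma$, so it is locally constant in $a$.
\end{proof}

The next lemma supplies the quasitiling.

\begin{lemma}\label{lem:quasi}
Let $K\finsub\Gamma$ and $0<\delta<1$. There are a clopen castle, with remainder $R$, and a set $F\finsub\Gamma$ such that
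\begin{enumerate}
\item every tile $T$ satisfies $|T|\ge1/\delta$ and $|\partial_KT|\le\delta|T|$,
\item $|Fy\cap R|<2\delta|F|$ for every $y\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $W\finsub\Gamma$ with $|W|\ge\delta^{-2}$ such that $E=\bigcup_{k\in K}(W\triangle k^{-1}W)$ has at most $\delta^3|W|$ elements, and take a $W$-colouring $U_1,\dots,U_m$. For $j=1,\dots,m$ in turn and each $y\in U_j$, let $T_y$ be the part of $Wy$ not covered by windows accepted at earlier stages, and \emph{accept} $Wy$ if $|T_y|\ge\delta|W|$. The indices of the accepted windows form a clopen set $Y$. The sets $T_y$, $y\in Y$, partition $WY$ and are the tiles of a clopen castle, and each has at least $1/\delta$ points.

Let $\mu$ be an invariant Borel probability measure. Every window has fewer than $\delta|W|$ points outside $WY$, and integrating over its index gives $\mu(X\setminus WY)<\delta$. Since the tiles are disjoint, we also have $\delta|W|\mu(Y)\le1$.

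Suppose that $y\in Y$, $x\in T_y$ and $kx\notin T_y$ for some $k\in K$. Then either $Wy$ or an earlier accepted window contains exactly one of $x$ and $kx$, so $x\in EY$. Thus the $K$-boundaries of all tiles lie in $EY$, and
\[
\mu(EY)\le\delta^3|W|\mu(Y)\le\delta^2.
\]
The towers whose tiles satisfy $|\partial_KT|>\delta|T|$ therefore have total measure at most $\delta$. Discarding them leaves a castle which satisfies (i), and whose remainder has $\mu(R)<2\delta$ for every invariant $\mu$.

If (ii) failed for every member $F_n$ of a F{\o}lner sequence, say at $y_n$, then a weak$^*$ limit point of the uniform measures on $F_ny_n$ would be an invariant probability measure giving the clopen set $R$ mass at least $2\delta$. So some $F_n$ satisfies (ii).
\end{proof}

Together, the two lemmas give an exact tiling.

\begin{theorem}\label{thm:zero}
For all $K\finsub\Gamma$ and $0<\delta\le\frac16$ there is a clopen castle with empty remainder whose tiles satisfy $|\partial_KT|\le9\delta|T|$. Consequently, every free action of $\Gamma$ on a zero-dimensional compact metrizable space is almost finite.
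\end{theorem}

\begin{proof}
Take a castle $(S_i,V_i)_i$, its remainder $R$, and a set $F$ from Lemma~\ref{lem:quasi}. Replacing $(S_i,V_i)$ by $(S_is^{-1},sV_i)$ for some $s\in S_i$ does not change the tiles, so we may assume that $e\in S_i$. Then $V=\bigsqcup_iV_i$ is disjoint from $R$, and the tiles $T_v=S_iv$, $v\in V_i$, are indexed by $V$. As $\delta\le\frac16$, we have $|Fy\cap R|<3\delta|Fy\setminus R|$ for all $y\in X$.

Let each point of $R$ divide a unit mass equally among the windows $Fy$ that contain it, and let each window divide what it receives equally among its points outside $R$. The mass sent from $a\in R$ to the tile $T_v$ is
\[
p(a,v)=\frac1{|F|}\sum_{y\,:\,a\in Fy}\frac{|Fy\cap T_v|}{|Fy\setminus R|}.
\]
This is a fractional map from $R$ to $V$, with $L=\bigcup_iS_i^{-1}FF^{-1}$; it satisfies Definition~\ref{def:frac}(iii) because the castle is clopen. Each point of $T_v$ lies in exactly $|F|$ windows, so
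\[
\ell(v)=\frac1{|F|}\sum_{y}\frac{|Fy\cap R|}{|Fy\setminus R|}\,|Fy\cap T_v|\le3\delta|T_v|.
\]
Lemma~\ref{lem:round} gives $\varphi\colon R\to V$ with $|\varphi^{-1}(v)|\le6\delta|T_v|+2\le8\delta|T_v|$. The sets $T_v'=T_v\cup\varphi^{-1}(v)$, $v\in V$, partition $X$, and
\[
|\partial_KT_v'|\le|\partial_KT_v|+|\varphi^{-1}(v)|\le9\delta|T_v'|.
\]
The shape $\{g\in\Gamma:gv\in T_v'\}$ is locally constant in $v$, so by Subsection~\ref{ssec:windows} these sets are the tiles of a clopen castle.

Given $\eps>0$, apply this with $18|K|\delta<\eps$. Condition (i) of Definition~\ref{def:af} follows from \eqref{eq:boundary} and freeness. Condition (ii) is obtained by cutting the bases into sufficiently small clopen pieces, and (iii) holds because the remainder is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Theorems~\ref{thm:zero} and~\ref{thm:KS}. For the second, it is enough to see that the group is infinite. A non-empty Hausdorff space without isolated points contains arbitrarily many disjoint non-empty open sets, and non-trivial elements supported in these sets are distinct.
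\end{proof}

\begin{remark}
Freeness enters through the counts and colourings of Subsection~\ref{ssec:windows}. The comparison theorems from which the earlier proofs deduce almost finiteness, \cite[Theorem 3.6]{NarPet24} and the comparison theorem of \cite{GlaLiu26}, also apply to non-free actions, and the former to infinite-dimensional spaces. They are neither used nor reproved here.
\end{remark}

\end{document}
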